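\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\Cc}{\mathcal{C}}

\title[Rational cuspidal sextics and septics]{Symplectic rational cuspidal sextics and septics via pencils and double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Golla and K\"utle's theorem on the symplectic isotopy of rational cuspidal plane curves of degrees $6$ and $7$. It uses one inequality for double covers and elementary transformations of ruled surfaces, and needs no computer calculation.
\end{abstract}

\maketitle

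\section{Introduction}

The symplectic isotopy problem compares symplectic surfaces in $(\CP,\omega_{\rm FS})$ with complex curves. Up to degree $17$, every smooth symplectic surface can be deformed to a complex one~\cite{Gromov,SiebertTian}. Golla and Starkston~\cite{GS} set up the problem for surfaces with the singularities of complex curves, asking that the deformation preserve the topological type of each singularity. They solved it for rational cuspidal curves of degree at most $5$. The next two degrees are due to Golla and K\"utle.

\begin{thm}[\cite{GK}]\label{t:main}
Let $C\subset\CP$ be a symplectic rational cuspidal curve of degree $6$ or $7$. Then $C$ is symplectically isotopic to a complex curve. Another such curve is symplectically isotopic to $C$ exactly when it has the same degree as $C$ and is equisingular to it.
\end{thm}

The proof in~\cite{GK}, which is the only one we know of, starts from the $824$ collections of cusps that satisfy the adjunction formula. All but $22$ are discarded, partly by computer, using Heegaard Floer homology, the Riemann--Hurwitz formula, Arf invariants, Levine--Tristram signatures, double and sevenfold covers, and a series of birational transformations. The survivors are then studied one at a time, through the homology classes in their resolutions.

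The purpose of this paper is to give a proof that does not go through this list. It also has two parts.

The first part, Theorem~\ref{t:standard}, produces complex representatives and proves uniqueness. If a curve of any degree $d$ has a cusp of multiplicity at least $d-2$, elementary transformations in the pencil of lines through that cusp turn it into a conic with some concurrent lines, for which the isotopy problem is easy. The other sextics and septics that we need to consider are brought to this form by one of three Cremona transformations. One of them requires us to carry along an additional tangent line.

The second part, Theorem~\ref{t:obstruction}, shows that there is nothing else. It rests on a single inequality, coming from the double cover of $\CP$ branched over the curve and at most three lines. The local terms of the inequality vanish at simple singularities. We therefore never have to ask how the double points are distributed among the cusps, which is the source of most of the $824$ cases.

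The ingredients have a history. Elementary transformations were used to classify complex curves with a cusp of large multiplicity by Flenner and Zaidenberg~\cite{FZ2}; see also~\cite{FZ1,Fenske,SakaiTono} for these curves. In particular, the transformation that we apply to the last three rows of Table~\ref{tab:cremona} is the one by which Flenner and Zaidenberg relate their tricuspidal septic to a cubic with two tangent lines. Obstructions from branched covers go back to Rokhlin~\cite{Rokhlin} and to Hsiang and Szczarba~\cite{HS}, and were applied to line arrangements by Ruberman and Starkston~\cite{RS}. Our inequality is a reformulation of the double cover obstruction in~\cite{GK}, where it is also applied, in some cases, after adding lines. What we add is its expression through Horikawa's recursion~\cite{Horikawa}, and a choice of lines that makes the other topological obstructions unnecessary.

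We use no result of~\cite{GK}. From~\cite{GS} we take only the general foundations recalled in Section~\ref{s:background}, and none of the classification results. We do not address the further results of~\cite{GK} on fillings and PL spheres.

\subsection*{Organisation}
Section~\ref{s:background} fixes the terminology and states the facts that we quote. Section~\ref{s:standard} deals with complex representatives and uniqueness. Section~\ref{s:obstruction} contains the obstructions and ends with the proof of Theorem~\ref{t:main}.

\section{Background and conventions}\label{s:background}

\subsection{Cusps and configurations}

As in~\cite[Section~2]{GS}, a \emph{symplectic curve} is a symplectic surface away from finitely many points, near each of which it is symplectomorphic to a germ of a reduced complex plane curve. A \emph{cusp} is a singular point with one branch. A rational cuspidal curve is irreducible, of geometric genus $0$, and has only cusps, so it is homeomorphic to $S^2$. All isotopies are through equisingular symplectic curves.

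For a cusp $p$, let $p_1=p,p_2,\dots$ be its successive infinitely near points, and let $m_1\ge m_2\ge\cdots$ be their multiplicities. We denote the cusp by $[m_1,m_2,\dots]$, omitting the entries equal to $1$. We need the following facts; see~\cite{Wall} and~\cite[Section~1]{FZ1}.
\begin{itemize}
\item The exceptional curve of the blow-up at $p_i$ meets the proper transform of the cusp at $p_{i+1}$, with intersection number $m_i$.
\item The intersection number, or \emph{contact}, of the cusp with a smooth branch through $p$ is
\begin{equation}\label{e:contact}
m_1+\dots+m_j\quad\text{for some $j\ge1$ such that } m_1=\dots=m_{j-1}.
\end{equation}
The branch is tangent to the cusp if and only if $j\ge2$.
\end{itemize}
It follows that a cusp of multiplicity $3$ is $[3,\dots,3]$ or $[3,\dots,3,2]$, and that a cusp with $m_1=4>m_2$ is $[4]$, $[4,2,2,\dots]$, or $[4,3]$. (Trailing dots may stand for an empty string.)

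Put $\delta(p)=\sum_i\binom{m_i}{2}$. On a rational cuspidal curve of degree $d$, the adjunction formula gives
\begin{equation}\label{e:adjunction}
\sum_p\delta(p)=\binom{d-1}{2}.
\end{equation}
This is $10$ for sextics and $15$ for septics. Points of multiplicity $2$, $3$, $4$ contribute $1$, $3$, $6$, respectively.

A \emph{configuration} is a possibly reducible symplectic curve whose components and singular points are labelled. Its \emph{type} records the degree and genus of each component and, at each singular point, the multiplicity sequences of the branches, their pairwise intersection numbers, and the components they belong to. These local data are equivalent to the topological type of the singularity. Isotopies of configurations are required to preserve the labels.

\begin{defn}
A configuration in $\CP$ is \emph{standard} if all configurations of its type are isotopic to each other, and one of them is a complex curve.
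\end{defn}

\begin{rmk}\label{r:forget}
Suppose that every configuration of the type of $\Cc$ can be enlarged, by adding lines, to a configuration of one fixed type. If the enlarged configuration is standard, then so is $\Cc$, since we can forget the lines.
\end{rmk}

\subsection{Pseudoholomorphic lines}\label{ss:lines}

Every configuration is $J$--holomorphic for some almost-complex structure $J$ compatible with $\omega_{\rm FS}$. Every isotopy is $J_t$--holomorphic for a path of such structures, and the endpoints of the path can be any structures that make the two ends holomorphic~\cite[Section~3]{GS}. Conversely, $J$--holomorphic curves intersect positively and, up to a small equisingular perturbation, are symplectic curves~\cite{McDuff92,MW}. As in~\cite{GS}, we leave this perturbation implicit.

Given a configuration, we fix such a $J$, and the lines that we add to it are $J$--holomorphic. By Gromov's work~\cite{Gromov}, there is exactly one line through two distinct points, and exactly one through a point with a given complex tangent direction. These lines depend continuously on the data and on $J$. Moreover, any two smooth symplectic conics are isotopic, and so are any two pairs of lines. We write $t_p$ for the tangent line to a curve at a cusp or smooth point $p$. Positivity of intersections gives B\'ezout's theorem.

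Let $\Gamma$ be a rational cuspidal curve of degree $e\ge2$, with multiplicity $m\ge0$ at a point $o$. The pencil of lines through $o$ defines a branched cover $\Gamma\to S^2$ of degree $e-m$, the \emph{projection from $o$}~\cite[Section~3]{GS}. Its local degree $e_x$ at $x\ne o$ is the contact at $x$ of the line through $o$ and $x$. If $o\in\Gamma$, then $e_o$ is the contact of $t_o$ at $o$, minus $m$. In particular, every cusp other than $o$ is a ramification point. The Riemann--Hurwitz formula reads
\begin{equation}\label{e:RH}
\sum_{x\in\Gamma}(e_x-1)=2(e-m)-2.
\end{equation}

\subsection{Birational transformations}\label{ss:birational}

Two configurations in $\CP$ are \emph{birationally equivalent} if one is obtained from the other by a sequence of the following moves: blowing up a point of the configuration and taking the total transform, and contracting a component that is a smooth $(-1)$--sphere. The type of the result is determined by the initial type and the sequence of moves. We rescale symplectic forms without mention.

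\begin{prop}[{\cite[Section~3]{GS}}]\label{p:birational}
If two configurations in $\CP$ are birationally equivalent and one of them is standard, then so is the other.
\end{prop}

The proof consists in performing the moves along an isotopy, so it respects labels. We label the singular points because the moves need to specify which point is blown up.

All our equivalences have the following form. Blow up a point $o$, and call $E$ the exceptional curve. The lines of the configuration through $o$ become disjoint $0$--spheres meeting $E$ once, which we call \emph{fibres}. Let $H$ be the proper transform of the remaining components, and let $k$ be its intersection number with a fibre.

The \emph{elementary transformation} at a point $x$ of a fibre blows up $x$ and contracts the proper transform of that fibre. The exceptional curve over $x$ becomes the new fibre. We keep the names $E$ and $H$ for the transforms of these curves. If $H$ has multiplicity $\nu$ at $x$, then the contracted curve has intersection number $k-\nu$ with $H$, and the pair $(E^2,\,H\cdot E)$ changes by
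\begin{equation}\label{e:elementary}
(-1,\,-\nu)\quad\text{if }x\in E,\qquad\qquad (+1,\,k-\nu)\quad\text{if }x\notin E.
\end{equation}

Whenever $E^2=-1$, we can contract $E$. The fibres become $+1$--spheres in a symplectic manifold with $b_2=1$. By McDuff's theorem~\cite{McDuff90}, this manifold is $\CP$ and the fibres are lines. The image of $H$ has degree $k+H\cdot E$.

\section{Complex representatives and uniqueness}\label{s:standard}

In this section we prove the following.

\begin{thm}\label{t:standard}
Let $C$ be a symplectic rational cuspidal curve of degree $d$. If $C$ has a cusp of multiplicity at least $d-2$, or if its degree and cusps appear in Table~\ref{tab:cremona}, then $C$ is standard.
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{c|l||c|c|c|c|c|c}
$d$ & Cusps $p,q,r$ & on $E$ & off $E$ & $k$ & $e$ & $x$ & $m$\\
\hline
$6$ & $[3,3,3,2]$ & $p_2$ & $p_3$ & $3$ & $3$ & $p_4$ & $2$\\
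$6$ & $[3,3,3],[2]$ & $p_2$ & $p_3$ & $3$ & $3$ & $q_1$ & $2$\\
$7$ & $[3,3,3,3,\dots]$, any others & $p_2$ & $p_3$ & $4$ & $5$ & $p_4$ & $3$\\
\hline
$6$ & $[3,3,2],[3]$ & $p_2$ & $q_1$ & $3$ & $3$ & $p_3$ & $2$\\
$6$ & $[3,3],[3,2]$ & $p_2$ & $q_1$ & $3$ & $3$ & $q_2$ & $2$\\
$7$ & $[4,3],[3,3]$ & $p_2$ & $q_1$ & $3$ & $4$ & $q_2$ & $3$\\
$7$ & $[3,3,3],[4]$ & $p_2$ & $q_1$ & $4$ & $4$ & $p_3$ & $3$\\
\hline
$7$ & $[4,2,2,2],[3,3]$ & $p_2,p_3$ & $q_1,q_2$ & $3$ & $3$ & $p_4$ & $2$\\
$7$ & $[4,2,2],[3,3,2]$ & $p_2,p_3$ & $q_1,q_2$ & $3$ & $3$ & $q_3$ & $2$\\
$7$ & $[4,2,2],[3,3],[2]$ & $p_2,p_3$ & $q_1,q_2$ & $3$ & $3$ & $r_1$ & $2$
\end{tabular}
\medskip
\caption{The cusps are called $p,q,r$ in the order listed. The last six columns describe the transformations of Section~\ref{ss:cremona}, which produce a curve of degree $e$ with a cusp $x$ of multiplicity $m$.}\label{tab:cremona}
\end{table}

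\subsection{Conics and concurrent lines}

\begin{lemma}\label{l:conic}
Let $H$ be a smooth conic or a pair of lines, and let $o\notin H$. A configuration consisting of $H$ and some lines through $o$ is standard.
\end{lemma}

\begin{proof}
If $H$ is smooth, exactly two lines through $o$ are tangent to it, by~\eqref{e:RH}. If $H$ is a pair of lines, exactly one passes through the node. By Remark~\ref{r:forget}, we may assume that these lines belong to the configuration. All other lines through $o$ meet $H$ transversely in two points. There are clearly complex configurations of this type.

Take two configurations of this type, holomorphic for $J_0$ and $J_1$, and join their conics by an isotopy $H_t$ that is $J_t$--holomorphic. In the smooth case, join the two pairs of tangency points by paths $a_t\ne b_t$ in $H_t$. The $J_t$--lines tangent at $a_t$ and $b_t$ meet at a point $o_t$, which is not on $H_t$ by B\'ezout's theorem. In the reducible case, join the two centres by any path $o_t\notin H_t$, and take the line through $o_t$ and the node.

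Each of the remaining lines, with the labelling of its two points on the conic, is determined by $o_t$ and the first of these points. These first points must avoid $a_t$ and $b_t$, or the node, and must lie on distinct lines through $o_t$. The excluded positions have real codimension $2$. We can therefore move the points along $H_t$ from their initial to their final positions, and this gives the isotopy.
\end{proof}

\subsection{Cusps of large multiplicity}

\begin{prop}\label{p:pencil}
Let $\Gamma$ be a symplectic rational cuspidal curve of degree $e$, with a cusp $p$ of multiplicity $m\ge e-2$. Let $\Cc$ consist of $\Gamma$, any number of lines through $p$, and, in the case $m=e-1$, at most one line not through $p$. Then $\Cc$ is standard.
\end{prop}

\begin{proof}
If $m=e-1$ and all lines of $\Cc$ pass through $p$, add a generic line, using Remark~\ref{r:forget}. Let $H$ be the union of $\Gamma$ and the line missing $p$, if there is one. In all cases $H$ has degree $m+2$, and multiplicity $m$ at $p$.

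Next add $t_p$ and the lines joining $p$ to the other singular points of $H$, unless they are already present. By B\'ezout's theorem, each of the latter lines meets $H$ only at $p$ and at one double point, and is tangent to no branch there. By B\'ezout's theorem and~\eqref{e:contact}, either $m_2=2$ and $t_p$ meets $H$ only at $p$, or $m_2=1$ and $t_p$ has contact $m+1$ at $p$ and crosses $H$ transversely at one smooth point. Hence the type of the enlarged configuration is determined by that of $\Cc$, and it suffices to show that the enlarged configuration is standard.

Blow up $p$, so that $k=2$ in the notation of Section~\ref{ss:birational}. All singular points of $H$, and all points of $H\cap E$, lie on fibres of the configuration. This remains true after elementary transformations. By~\eqref{e:elementary}, finitely many elementary transformations at points of $H\cap E$ make $H$ disjoint from $E$. Write $E^2=-n$, so that $n\ge1$.

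The classes of $E$ and of a fibre $F$ form a basis of the second homology. If $H$ is irreducible, its class is $2E+2nF$, and its arithmetic genus is $n-1$ by adjunction. Otherwise its two components are in the class $E+nF$, and their intersection number is $n$. As $\Gamma$ is rational, in both cases $H$ is singular if $n\ge2$. A singular point has multiplicity $2$, because $k=2$. By~\eqref{e:elementary}, the elementary transformation at that point lowers $n$ by one and keeps $H$ disjoint from $E$.

Repeat this until $n=1$, and contract $E$ to a point $o$. We obtain a curve of degree $2$ that misses $o$, together with some lines through $o$. Lemma~\ref{l:conic} and Proposition~\ref{p:birational} conclude the proof.
\end{proof}

We need one configuration that has two lines missing the cusp.

\begin{lemma}\label{l:cubic}
A configuration consisting of a cuspidal cubic $\Gamma$, a line $L$ with contact $3$ at a smooth point $f\in\Gamma$, and the tangent line $T$ at another smooth point $y\in\Gamma$ is standard.
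\end{lemma}

\begin{proof}
We first check that the type does not depend on $y$. The line $T$ misses the cusp, by B\'ezout's theorem. It misses $f$, since otherwise the projection from $f$, of degree $2$, would ramify at $f$, at $y$, and at the cusp, contradicting~\eqref{e:RH}. Thus the point $T\cap L$ is not on $\Gamma$. If $T$ had contact $3$ at $y$, the projection from that point would have degree $3$ and total ramification at least $2+2+1$, again contradicting~\eqref{e:RH}. So $T$ is always a simple tangent that meets $L$ away from $\Gamma$.

By Proposition~\ref{p:pencil}, $\Gamma\cup L$ is standard. Adding a tangent to a complex representative gives a complex configuration of the required type. Given two configurations of this type, choose a $J_t$--holomorphic isotopy $\Gamma_t\cup L_t$ between their cubics and inflection lines, with $J_0$ and $J_1$ making the whole configurations holomorphic. Join the two points of tangency by a path $y_t\in\Gamma_t$ that avoids the cusp and $L_t$. The $J_t$--lines tangent at $y_t$ complete the isotopy.
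\end{proof}

\subsection{Proof of Theorem~\ref{t:standard}}\label{ss:cremona}

\begin{proof}
The first case is contained in Proposition~\ref{p:pencil}, so let $C$ be a curve in Table~\ref{tab:cremona}. Add the line $t_p$ and, in the last seven rows, the line through $p$ and $q$. By~\eqref{e:contact} and B\'ezout's theorem, $t_p$ has contact exactly $m_1+m_2$ at $p$, and this number is $d$ or $d-1$. The second line meets $C$ only at $p$ and $q$, whose multiplicities add up to $d$. So the type of $C$ determines the type of the enlarged configuration, and Remark~\ref{r:forget} applies.

Blow up $p$; then $k=d-m_1$ and $H\cdot E=m_1$. Perform elementary transformations at the points listed in the table, from left to right. Formula~\eqref{e:elementary} shows that these points lie on or off $E$ as indicated, and that at the end $E^2=-1$ and $H\cdot E\le1$. Contracting $E$, we get a curve $\Gamma$ of degree $e=k+H\cdot E$, together with one line in the first three rows and two lines in the others.

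Every centre has multiplicity $k$ or $k-1$. Hence each curve that we contract, including $E$, has intersection number at most $1$ with $H$, and the contractions neither create nor alter singular points. Therefore $\Gamma$ is rational and cuspidal, and its multiplicity sequences are those of $C$ with the blown-up points deleted. In particular, it has the cusp $x$ of multiplicity $m$ shown in the table.

Leave aside the second and the last row. In the other rows, $x$ is the successor of the last centre used on one of the fibres, so it lies on one of the lines. We have $m=e-1$, except in the third row, where $m=e-2$ and there is only one line. So Proposition~\ref{p:pencil} applies. It also applies in the second row, where $m=e-1$ and there is only one line.

In the last row, $\Gamma$ is a cuspidal cubic and the lines are the exceptional curves over $q_2$ and $p_3$. The first has contact $3$ at the smooth point $q_3$, and the second is tangent at the smooth point $p_4$. So Lemma~\ref{l:cubic} applies.

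In every row, Proposition~\ref{p:birational} now shows that $C$ is standard.
\end{proof}

\section{Obstructions}\label{s:obstruction}

We now show that Theorem~\ref{t:standard} covers all sextics and septics.

\begin{thm}\label{t:obstruction}
A symplectic rational cuspidal curve of degree $d\in\{6,7\}$ either has a cusp of multiplicity at least $d-2$ or appears in Table~\ref{tab:cremona}.
\end{thm}

\subsection{The double cover inequality}

Let $(B,x)$ be the germ of a reduced plane curve $\{g=0\}$, with Milnor number $\mu_x$. Denote by $s(B,x)$ the geometric genus of the surface singularity $\{z^2=g\}$. We quote two classical facts about this number.

First, the Milnor fibre of $z^2=g$ is the double cover of the ball branched over the Milnor fibre of $g$, and has $b_2=\mu_x$. By Durfee's formula~\cite{Durfee}, its intersection form has negative index
\begin{equation}\label{e:durfee}
\mu_x-2s(B,x).
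\end{equation}

Second, $s$ is computed by Horikawa's canonical resolution~\cite{Horikawa}; see also~\cite[III.7 and V.22]{BHPV}. Let $\nu$ be the multiplicity of $B$ at $x$. Blow up $x$, and let $B_1$ be the proper transform of $B$, together with the exceptional curve if $\nu$ is odd. Then
\begin{equation}\label{e:horikawa}
s(B,x)=\binom{\lfloor\nu/2\rfloor}{2}+\sum_{x'\text{ over }x}s(B_1,x').
\end{equation}
Moreover, $s(B,x)=0$ if and only if the germ is \emph{simple}, that is, either $\nu\le2$, or $\nu=3$ and the proper transform of $B$ has no triple point~\cite[II.8 and III.7]{BHPV}. Thus a cusp of multiplicity at most $3$ is simple unless it is $[3,3,\dots]$, in which case $\delta\ge6$.

For a symplectic curve $B$, let $s(B)$ be the sum of $s(B,x)$ over its singular points.

\begin{prop}\label{p:double}
If $B\subset\CP$ is a possibly reducible symplectic curve of degree $2h$, then
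\[
\chi(\CP\setminus B)+2s(B)\ge(h-1)(h-2).
\]
\end{prop}

\begin{proof}
Replace each singularity of $B$ by its Milnor fibre. Since $B$ is connected, this gives a smooth connected symplectic surface $B'$ of degree $2h$. By adjunction, $\chi(B')=6h-4h^2$. Therefore
\[
\sum_x\mu_x=\chi(B)-\chi(B')=4h^2-6h+3-\chi(\CP\setminus B).
\]
Let $Y$ be the double cover of $\CP$ branched over $B'$. For the double cover branched over any smooth connected oriented surface of degree $2h>0$ in $\CP$, one has $b_1(Y)=0$ and $\sigma(Y)=2-2h^2$~\cite{Rokhlin,HS}. As $\chi(Y)=6-\chi(B')$, we find $b_2^-(Y)=3h^2-3h+1$.

The Milnor fibres of the surface singularities $z^2=g$ embed disjointly in $Y$. By~\eqref{e:durfee},
\[
\sum_x\mu_x-2s(B)\le 3h^2-3h+1.
\]
The two displayed formulae give the result.
\end{proof}

We apply this to $B=C\cup\Lambda$, where $C$ is rational and cuspidal of degree $d$, and $\Lambda$ is empty, a line, two lines, or three non-concurrent lines. The complement of $\Lambda$ has Euler characteristic $3$, $1$, $0$, $0$, respectively. Let $n$ be the number of points of $C\cap\Lambda$. Since $C$ is a sphere, $\chi(\CP\setminus B)=\chi(\CP\setminus\Lambda)+n-2$. Proposition~\ref{p:double} becomes:
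\begin{align}
s(B)&\ge1 &&\text{for $d=6$ and no lines;}\label{e:60}\\
n+2s(B)&\ge8 &&\text{for $d=6$ and two lines;}\label{e:62}\\
n+2s(B)&\ge7 &&\text{for $d=7$ and one line;}\label{e:71}\\
n+2s(B)&\ge14 &&\text{for $d=7$ and three lines.}\label{e:73}
\end{align}

The next lemma lists the local contributions that we need.

\begin{lemma}\label{l:local}
Let $d\le7$. The curve $B$ is simple at a smooth point of $C$ lying on at most two lines. It is also simple at a double point of $C$ lying on a single line, if the contact is at most $3$. At the following cusps $p$, the value of $s(B,p)$ is as shown.
\begin{center}
\begin{tabular}{l|l|l|c}
Cusp & Lines of $\Lambda$ through $p$ & Multiplicities & $s(B,p)$\\
\hline
$[4]$ & any one line & $5$ & $1$\\
$[4,3]$ & $t_p$ & $5,5$ & $2$\\
$[4,2,2,\dots]$ & $t_p$ & $5,4$ & $2$\\
$[3,3]$ or $[3,3,2]$ & one line, not $t_p$ & $4$ & $1$\\
$[3,3,\dots]$, not $[3,3,3,3,\dots]$ & $t_p$ & $4,4$ & $2$\\
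$[3,3]$ or $[3,3,2]$ & $t_p$ and one other line & $5,5$ & $2$
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
The first two statements follow from the definition of a simple germ. For the table, apply~\eqref{e:horikawa} at $p_1$, and also at $p_2$ if two multiplicities are listed. Call the exceptional curves $E_1$ and $E_2$. The third column gives the multiplicities met in these steps, and each of them contributes $1$. It remains to see that the singularities left afterwards are simple.

In the first two rows, at most three branches pass through any point. They are smooth, and if there are three then two are transverse. In the third row we are left with $p_3$, where $E_1$ crosses a double point of $C$ transversely. In the fourth and fifth rows we are left with the transform of $C$, which is simple. In the last row we are left with nodes and with $C\cup E_2$ at $p_3$, where $C$ is smooth or has a cusp $[2]$; this is simple too.

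In the last two rows, $t_p$ may also pass through $p_3$. Since $d\le7$, the transform of $C$ is then smooth at $p_3$ and transverse to $t_p$, so the singularity is still simple.
\end{proof}

\subsection{Sextics}

\begin{prop}\label{p:sextics}
A symplectic rational cuspidal sextic $C$ whose cusps have multiplicity at most $3$ appears in Table~\ref{tab:cremona}.
\end{prop}

\begin{proof}
By~\eqref{e:60}, $C$ has a cusp $p=[3,3,\dots]$. By~\eqref{e:adjunction}, all other cusps are simple. The line $t_p$ meets $C$ only at $p$. The projection from $p$ has degree $3$ and total ramification $4$, of which $p$ accounts for $2$. So there is a line $\ell\ne t_p$ through $p$ and a ramification point.

Take $\Lambda=t_p\cup\ell$. Then $n\le3$, and~\eqref{e:62} gives $s(B)\ge3$. By Lemma~\ref{l:local}, either $p=[3,3,3,\dots]$, or $\ell$ passes through a second cusp $q$ of multiplicity $3$. In both cases we have found three triple points, so~\eqref{e:adjunction} leaves exactly one double point.

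In the first case, the cusps are $[3,3,3,2]$ or $[3,3,3],[2]$. In the second, $p$ and $q$ use up all the ramification, so there is no third cusp. The cusps are then $[3,3,2],[3]$ or $[3,3],[3,2]$.
\end{proof}

\subsection{Septics}

\begin{prop}\label{p:septics4}
A symplectic rational cuspidal septic $C$ with a cusp $p$ of multiplicity $4$ appears in Table~\ref{tab:cremona}.
\end{prop}

\begin{proof}
By B\'ezout's theorem, $m_2\le3$ and all other cusps have multiplicity at most $3$. So $p$ is $[4]$, $[4,2,2,\dots]$, or $[4,3]$, and $t_p$ has contact $5$, $6$, or $7$ at $p$, respectively.

Take $\Lambda=t_p$. In the three cases $n$ is at most $3$, $2$, $1$, so by~\eqref{e:71} $s(B)$ is at least $2$, $3$, $3$. By Lemma~\ref{l:local}, $s(B,p)$ is only $1$, $2$, $2$, and $B$ is simple at the other points of $t_p$. Hence $C$ has a cusp $q=[3,3,\dots]$. The points $p_1$, $q_1$, $q_2$ contribute $12$ to the total of $15$ in~\eqref{e:adjunction}.

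If $p=[4,3]$, the total is reached, and the cusps are $[4,3],[3,3]$.

If $p=[4,2,2,\dots]$, exactly one more double point remains. It belongs to $p$, to $q$, or to a third cusp, and we get the last three rows of the table.

If $p=[4]$, take instead for $\Lambda$ the line through $p$ and $q$. Then $n=2$, and~\eqref{e:71} gives $s(B)\ge3$. Any further cusp has $\delta\le3$ and is simple, so $s(B,q)\ge2$. By Lemma~\ref{l:local} and~\eqref{e:adjunction}, the cusps are $[4],[3,3,3]$.
\end{proof}

\begin{prop}\label{p:septics3}
A symplectic rational cuspidal septic $C$ whose cusps have multiplicity at most $3$ has a cusp $[3,3,3,3,\dots]$.
\end{prop}

\begin{proof}
By~\eqref{e:RH}, only finitely many tangent lines of $C$ pass through each cusp. Take for $\Lambda$ a tangent line that misses all cusps. Then $n\le6$, and~\eqref{e:71} gives $s(B)\ge1$. As $B$ is simple along $\Lambda$, there is a cusp $p=[3,3,\dots]$.

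Now take $\Lambda=t_p$. Then $n\le2$, and~\eqref{e:71} gives $s(B)\ge3$. By Lemma~\ref{l:local}, either $p=[3,3,3,3,\dots]$, or there is a second cusp $q=[3,3,\dots]$. We rule out the second possibility.

Let $\ell$ be the line through $p$ and $q$. By B\'ezout's theorem, $q\notin t_p$ and $p\notin t_q$, so $t_p$, $t_q$, $\ell$ form a triangle $\Lambda$. Away from $p$ and $q$, each side meets $C$ at most once, counted with multiplicity. Thus $n\le5$, and~\eqref{e:73} gives $s(B)\ge5$. Any further cusp is simple by~\eqref{e:adjunction}. By Lemma~\ref{l:local}, one of the two cusps, say $p$, is $[3,3,3,\dots]$. Then~\eqref{e:adjunction} forces $p=[3,3,3]$ and $q=[3,3]$.

Finally, apply to $C\cup t_p$ the transformation in the third row of Table~\ref{tab:cremona}, which only uses the three triple points $p_1$, $p_2$, $p_3$. We obtain a quintic that still has the cusp $q=[3,3]$. Its tangent line at $q$ has contact at least $6$, contradicting B\'ezout's theorem.
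\end{proof}

\subsection{Proofs of Theorems~\ref{t:obstruction} and~\ref{t:main}}

\begin{proof}[Proof of Theorem~\ref{t:obstruction}]
If all cusps have multiplicity at most $d-3$, apply Proposition~\ref{p:sextics} when $d=6$, and Proposition~\ref{p:septics4} or~\ref{p:septics3} when $d=7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorems~\ref{t:obstruction} and~\ref{t:standard}, $C$ is standard. It is therefore isotopic to a complex curve. A rational cuspidal curve that has the same degree as $C$ and is equisingular to it has the same type, once its cusps are suitably labelled, so it is isotopic to $C$. Conversely, an isotopy preserves the degree and, by definition, the singularities.
\end{proof}

\end{document}
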